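\documentclass{article}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Euler's summation formula from a function and its chord}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

1. Euler obtained the summation formula that now bears his name and Maclaurin's by inverting Taylor's series.\footnote{L.~Euler, {\em Inventio summae cuiusque seriei ex dato termino generali}, Comment. acad. sci. Petrop. \textbf{8} (1741), 9--22; E47, English translation by J.~Bell, arXiv, 2008. The formula is in \S 19, the recursion in \S 16 and the table in \S 18.}
He gave a recursion for its coefficients and noticed from a table that alternate ones vanish. He then used the formula exactly for polynomials, and approximately for series such as the harmonic series, where it diverges. The remainders that justify the second use are due to Poisson, Jacobi and Malmsten.\footnote{S.~D. Poisson, M\'em. Acad. Sci. \textbf{6} (1823), 571--602; C.~G.~J. Jacobi, J. reine angew. Math. \textbf{12} (1834), 263--272; C.~J. Malmsten, ibid. \textbf{35} (1847), 55--82.}
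This note derives the formula, the facts about its coefficients and the estimates of its error from one device, the comparison of an auxiliary function with its chord.

2. The theorem is as follows. Define Euler's coefficients by $\alpha_0=1$ and
\begin{equation}\label{rec}
\alpha_n=\frac{\alpha_{n-1}}{2!}-\frac{\alpha_{n-2}}{3!}+\cdots+(-1)^{n-1}\frac{\alpha_0}{(n+1)!}\qquad(n\ge1).
\end{equation}
Let $a<b$ and $m\ge1$ be integers, let $f\in C^{2m-1}[a,b]$ be real, and write $[g]$ for $g(b)-g(a)$. Then
\begin{equation}\label{EM}
\sum_{j=a+1}^{b}f(j)=\int_a^b f(x)\,dx+\frac12[f]+\sum_{k=1}^{m-1}\alpha_{2k}\,[f^{(2k-1)}]+R_m,
\end{equation}
where the coefficients and the remainder have these properties.
\begin{enumerate}
\item[(A)] {\em We have $\alpha_1=\frac12$, and for $k\ge1$ we have $\alpha_{2k+1}=0$ and $(-1)^{k-1}\alpha_{2k}>0$.}
\item[(B)] {\em If $f\in C^{2m}[a,b]$, then $R_m=(b-a)\,\alpha_{2m}f^{(2m)}(\xi)$ for some $\xi\in[a,b]$.}
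\item[(C)] {\em If $f\in C^{2m+2}[a,b]$, and $f^{(2m)}$ and $f^{(2m+2)}$ are both nonnegative or both nonpositive, then $R_m=\theta\,\alpha_{2m}[f^{(2m-1)}]$ for some $\theta\in[0,1]$.}
\end{enumerate}
By (B) the formula terminates and is exact for polynomials. By (C) its error is a fraction of the first term omitted. The usual integral for $R_m$, which needs only $2m-1$ derivatives, is recovered in \S 10.

3. The simplest proof known to me integrates by parts repeatedly against the Bernoulli polynomials $B_n$.\footnote{See T.~M. Apostol, {\em An elementary view of Euler's summation formula}, Amer. Math. Monthly \textbf{106} (1999), 409--418. For a full account including signs, see O.~Kouba, {\em Bernoulli polynomials and applications}, arXiv:1309.7560, \S\S 2 and 8.}
To reach the theorem it needs three lemmas on these polynomials: that their end values agree, that they are symmetric under $x\mapsto1-x$, and that $B_{2m}(x)-B_{2m}(0)$ keeps one sign on $[0,1]$. The last is proved by a separate induction on their zeros or by Fourier series.

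The proof below needs none of these lemmas and no integration by parts. The coefficients that ought to vanish never appear, and every sign comes from the fact that a convex function lies below its chord. The gain concerns the theorem as a whole: for a bare identity, with nothing proved about its coefficients or the size of its remainder, integration by parts is about as short. The device is set out in \S\S 4--5 and applied to sums in \S\S 7--9.

4. For a continuous function $v$ on $[0,\frac12]$, let $Gv$ be the function that has second derivative $v$ and vanishes at both ends. It is found by integrating twice and subtracting the chord, and it depends linearly on $v$. The letter $t$ will denote both the variable and the identity function.

Let $u\in C^{2m}[0,\frac12]$ satisfy $u^{(2k)}(0)=0$ for $0\le k<m$. For each such $k$,
\[
u^{(2k)}=2u^{(2k)}(\tfrac12)\,t+Gu^{(2k+2)},
\]
because the two sides have the same second derivative and the same end values. Substituting each of these equations into the one before it gives
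\begin{equation}\label{lid}
u=\sum_{k=0}^{m-1}2u^{(2k)}(\tfrac12)\,G^kt+G^mu^{(2m)}.
\end{equation}
Write $L_kv$ for the slope of $G^kv$ at $\frac12$, and put $c_k=L_kt$, so that $c_0=1$. Taking slopes at $\frac12$ in (\ref{lid}), we obtain
\begin{equation}\label{slope}
u'(\tfrac12)=\sum_{k=0}^{m-1}2u^{(2k)}(\tfrac12)\,c_k+L_mu^{(2m)}.
\end{equation}

5. If $v\ge0$, then $Gv$ is convex and vanishes at both ends. Hence $-Gv\ge0$, and the slope of $Gv$ at $\frac12$ is nonnegative. Using the first fact $k-1$ times and the second once, we find for $k\ge1$ that
\begin{equation}\label{sign}
v\ge0\quad\textrm{implies}\quad(-1)^{k-1}L_kv\ge0.
\end{equation}
If $v>0$ inside the interval, the convexity is strict at each step, and so is the final inequality. In particular $(-1)^{k-1}c_k>0$.

6. This device is not new. Formula (\ref{lid}) is a case of Lidstone's two-point expansion. Widder made use of its remainder and of the sign of $G$, and Whittaker expressed the polynomials $G^kt$ through those of Bernoulli.\footnote{G.~J. Lidstone, Proc. Edinburgh Math. Soc. (2) \textbf{2} (1930), 16--19; D.~V. Widder, {\em Completely convex functions and Lidstone series}, Trans. Amer. Math. Soc. \textbf{51} (1942), 387--398; J.~M. Whittaker, Proc. London Math. Soc. (2) \textbf{36} (1934), 451--469. For a survey see M.~Waldschmidt, {\em Lidstone interpolation I. One variable}, arXiv:2303.04514.}
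It is also an established idea to regard the summation formula as a relative of Taylor's formula with remainder.\footnote{See J.~M. Borwein, N.~J. Calkin and D.~Manna, {\em Euler--Boole summation revisited}, Amer. Math. Monthly \textbf{116} (2009), 387--412, and J.-F. Burnol, arXiv:2609.17045, \S 33.}
What I add is the choice of $u$ in the next paragraph, which turns (\ref{slope}) into Euler's formula and (\ref{sign}) into the theory of its error. I have not met this argument elsewhere, though in so old a subject it may have been noticed before.

7. Let $F$ be a primitive of $f$, let $\mu$ run through the midpoints $a+\frac12,\ldots,b-\frac12$, and put
\[
u(t)=\frac12\sum_\mu\bigl(F(\mu+t)-F(\mu-t)\bigr),\qquad 0\le t\le\tfrac12.
\]
Differentiating $2k$ times merely replaces $F$ by $F^{(2k)}$. The resulting sum vanishes at $t=0$ and telescopes at $t=\frac12$, so
\[
u^{(2k)}(0)=0,\qquad 2u^{(2k)}(\tfrac12)=[F^{(2k)}].
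\]
Differentiating once gives
\[
u'(\tfrac12)=\frac12\sum_\mu\bigl(f(\mu+\tfrac12)+f(\mu-\tfrac12)\bigr)=\sum_{j=a+1}^bf(j)-\frac12[f].
\]
Thus (\ref{slope}) is exactly (\ref{EM}), with $c_k$ in place of $\alpha_{2k}$ and with
\[
R_m=L_mu^{(2m)}.
\]

8. To identify the coefficients, let $\beta_0,\beta_1,\beta_2,\ldots$ be the sequence
\[
1,\ \tfrac12,\ c_1,\ 0,\ c_2,\ 0,\ c_3,\ \ldots.
\]
For a polynomial $f$ we have $u^{(2m)}=0$ when $m$ is large, so \S 7 says that $\sum_{j=a+1}^bf(j)=\sum_i\beta_i[F^{(i)}]$. Take $a=-1$, $b=0$ and $F(x)=x^{n+1}/(n+1)!$, with $n\ge1$. The equation becomes
\[
0=\beta_n-\frac{\beta_{n-1}}{2!}+\frac{\beta_{n-2}}{3!}-\cdots+(-1)^n\frac{\beta_0}{(n+1)!},
\]
which is (\ref{rec}). Hence $\beta_n=\alpha_n$ for all $n$, and with \S 5 this proves (A).

9. If $f\in C^{2m}[a,b]$, and $p$ and $q$ are the least and greatest values of $f^{(2m)}$, then
\[
u^{(2m)}(t)=\frac12\sum_\mu\int_{\mu-t}^{\mu+t}f^{(2m)}(x)\,dx
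\]
lies between $(b-a)p\,t$ and $(b-a)q\,t$. By (\ref{sign}), $R_m$ lies between $(b-a)p\,c_m$ and $(b-a)q\,c_m$, and the intermediate value theorem gives (B).

Statement (C) follows in the classical way. Under its hypotheses, (A) and (B) give $R_mR_{m+1}\le0$. So $R_m$ lies between $0$ and $R_m-R_{m+1}$, and this difference is $\alpha_{2m}[f^{(2m-1)}]$. The theorem is proved.

10. Although nothing else here depends on it, the remainder can be put in its customary form. The functions $P_k=G^kt$ are odd polynomials, since an odd polynomial has an odd second primitive, to which a multiple of $t$ can be added to make it vanish at $\frac12$. For $w=Gv$, integrating $(P_kw'-P_k'w)'=P_kv-P_k''w$ over $[0,\frac12]$ gives
\[
L_1v=2\int_0^{1/2}P_0\,v\,dt,\qquad \int_0^{1/2}P_{k-1}\,Gv\,dt=\int_0^{1/2}P_k\,v\,dt\quad(k\ge1).
\]
Therefore $L_mv=2\int_0^{1/2}P_{m-1}v\,dt$, and with $v=u^{(2m)}$ we get
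\[
R_m=\sum_\mu\int_{-1/2}^{1/2}P_{m-1}(t)\,f^{(2m-1)}(\mu+t)\,dt.
\]
In the sequence $1,P_0,P_1',P_1,P_2',P_2,\ldots$ each member is the derivative of the next. Each after the first has integral zero over $[-\frac12,\frac12]$, because $P_k$ is odd and $P_k(\pm\frac12)=0$ for $k\ge1$. These are the conditions that define the polynomials $B_n(t+\frac12)/n!$. Hence, for every $f\in C^{2m-1}[a,b]$,
\[
R_m=\frac1{(2m-1)!}\int_a^bB_{2m-1}(x-\lfloor x\rfloor)\,f^{(2m-1)}(x)\,dx.
\]

11. We turn to Euler's applications. From $Gt=\frac{t^3}6-\frac t{24}$ and $G^2t=\frac{t^5}{120}-\frac{t^3}{144}+\frac{7t}{5760}$ we read off the slopes $\alpha_2=\frac1{12}$ and $\alpha_4=-\frac1{720}$. For $f(x)=x^n$, with $n\ge1$, $a=0$ and $2m>n$, the remainder vanishes and
\[
1^n+2^n+\cdots+b^n=\frac{b^{n+1}}{n+1}+\frac{b^n}2+\sum_{1\le k\le n/2}\alpha_{2k}\frac{n!}{(n-2k+1)!}\,b^{n-2k+1}.
\]
The fourth powers, for instance, have the sum $\frac{b^5}5+\frac{b^4}2+\frac{b^3}3-\frac b{30}$.

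12. In each of Euler's remaining examples $f$ is smooth on $[1,\infty)$, its derivatives of even order are positive, and those of odd order tend to zero. For such an $f$ and integers $x\ge1$, put
\[
D_m(x)=\sum_{j=1}^xf(j)-F(x)-\frac{f(x)}2-\sum_{k=1}^{m-1}\alpha_{2k}f^{(2k-1)}(x).
\]
By (C), $D_m(b)-D_m(a)$ lies between $0$ and $\alpha_{2m}[f^{(2m-1)}]$. Cauchy's criterion shows that $D_m(x)$ has a limit $C$, which is the same for all $m$ because $D_{m+1}-D_m$ tends to zero. Taking $a=x$ and letting $b\to\infty$, we find
\[
\sum_{j=1}^xf(j)=C+F(x)+\frac{f(x)}2+\sum_{k=1}^{m-1}\alpha_{2k}f^{(2k-1)}(x)+\theta\,\alpha_{2m}f^{(2m-1)}(x)
\]
with $0\le\theta\le1$. This justifies finding the constant from a single partial sum, whether or not the infinite expansion converges.

13. For the harmonic series, $m=8$ gives
\begin{eqnarray*}
\sum_{j=1}^x\frac1j&=&C+\log x+\frac1{2x}-\frac1{12x^2}+\frac1{120x^4}-\frac1{252x^6}+\frac1{240x^8}\\
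&&-\frac1{132x^{10}}+\frac{691}{32760x^{12}}-\frac1{12x^{14}}+\theta\,\frac{3617}{8160x^{16}}.
\end{eqnarray*}
At $x=10$, the value Euler chose, the terms displayed in his \S 25 therefore determine $C$ with an error below $5\cdot10^{-17}$. For the reciprocals of the squares, the first term omitted in his \S 31 is $3617/(510x^{17})$, so the same choice of $x$ gives the sum of the infinite series with an error below $10^{-16}$.

\end{document}
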